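# A short proof of the dimension spectrum conjecture for planar lines

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stull proved that the effective dimensions of the points on a line $y=ax+b$ include the whole interval $[d,1+d]$, where $d=\min\{\dim(a,b),1\}$. We give a short proof that uses only textbook facts about Kolmogorov complexity. To obtain a point of dimension $\alpha$, we take the leftmost point of the line over $[0,1]$ whose complexity at every precision $r$ is at least $\alpha r-c$. The same proof shows that some lines contain points of every dimension in $[0,2]$.

## 1. Introduction

The *dimension spectrum* of the line $L_{a,b}$ is
$$\operatorname{sp}(L_{a,b})=\{\dim(x,ax+b):x\in\mathbb R\},$$
where $\dim$ is effective Hausdorff dimension. J. Lutz conjectured that it always contains a unit interval.

### Previous results

Turetsky [T] showed that the spectrum contains $1$. N. Lutz and Stull showed that it contains $1+d$ [LS1], and proved the conjecture when the effective Hausdorff and packing dimensions of $(a,b)$ agree [LS2]. After further partial results [S1], Stull proved the conjecture in the following form.

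**Theorem 1** (Stull [S2]). *Let $a,b\in\mathbb R$ and $d=\min\{\dim(a,b),1\}$. For every $\alpha\in[d,1+d]$ there is an $x$ with $\dim(x,ax+b)=\alpha$.*

To my knowledge, Stull's is the only proof in the literature. It builds $x$ in stages along a sparse sequence of precisions, with two different constructions.

- If $\dim(a,b)\le1$, blocks of random bits alternate with blocks copied from $a$.
- If $\dim(a,b)>1$, the coding blocks consist of zeros and bits of $1/a$, tuned by a discrete intermediate value argument.

The verification takes four separate lower-bound arguments, each based on three lemmas from [LS1], one of which constructs auxiliary oracles. The remaining cases use the main theorems of [LS1] and [T]. Koul and Nandakumar [KN] recently adapted the first construction to polynomials whose coefficient vector has dimension at most $1$.

### What is new

We prove Theorem 1 in full, with no stages, no coding, no oracles and no division into low- and high-dimensional lines. None of the results above is used. The proof has two steps.

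1. On any dyadic segment of the line, and at any precision $r$, a random point is at least as complex as every nearby point, up to $O(\log r)$. The error is uniform over all segments (Lemmas 2 and 3).
2. Take the leftmost point whose complexity never falls below $\alpha r-c$. A random point just to its left must fall below this threshold at some large $r$. By step 1, the leftmost point has complexity at most $\alpha r+O(\log r)$ at that same $r$. So its dimension is exactly $\alpha$.

The main new idea is step 2, which replaces both of Stull's constructions. It also gives a stronger conclusion: the lower endpoint $d$ can be improved, and some lines have spectrum $[0,2]$ (Section 6).

### Sources of the ideas

Lemma 2 enumerates the simple lines through a point and uses the fact that two lines locate their intersection. This mechanism comes from J. Lutz and N. Lutz [LL] and from [LS1]; related projection estimates appear in [S3]. Choosing a most complex member of an enumerable set is a standard device, recently used in geometry in [C+] and [F].

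Step 1 is a local, finite-precision relative of Keleti's line segment extension theorem [K]. A similar comparison of arbitrary and random points underlies Bushling and Fiedler's packing-dimension version of that theorem [BF]. Finally, the leftmost sequence with incompressible prefixes is a classical example of a random sequence [DH].

## 2. Conventions

Logarithms are in base $2$, and $K$ is the prefix complexity of finite objects. For a real $v$, put $[v]_r=2^{-r}\lfloor 2^rv\rfloor$, and round vectors coordinatewise. The effective dimension of a point $p$ is
$$\dim(p)=\liminf_{r\to\infty}\frac{K([p]_r)}{r}.$$
This agrees with the definition by the simplest rational point within $2^{-r}$ of $p$ [LM]. Indeed, $[p]_{r+1}$ is such a point in the line or plane, and any such point determines $[p]_r$ given $r$ and $O(1)$ more bits.

Fix $a,b$ and an integer $M\ge|a|+|b|+1$. When working at precision $r$, we write
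$$A\lesssim B\quad\text{for}\quad A\le B+C\log(r+2),$$
and $A\approx B$ if both $A\lesssim B$ and $B\lesssim A$. **The constant $C$ depends only on $M$ and the universal machine.** The same holds for constants in $O(\cdot)$ unless stated otherwise.

All objects used at precision $r$ have codes of length $O(r+1)$. Integers of size $O(r+1)$, such as $r$ itself or the complexity of one of these objects, cost only logarithmically many bits. Our algorithms may therefore use a bounded number of them for free.

We use three standard facts about such objects $U,V,W$ (see [LV] or [DH]).

- **Description.** If $U$ lies in a set of at most $N$ objects that a fixed algorithm enumerates from $V$, then $K(U\mid V)\lesssim\log N$.
- **Counting.** Fewer than $2^m$ objects $U$ satisfy $K(U\mid V)<m$. In particular, a set of $N\ge1$ objects contains one with $K(U\mid V)\ge\log N$.
- **Chain rule.** $K(U,V\mid W)\approx K(U\mid W)+K(V\mid U,W)$.

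## 3. Two lines through a point

The first lemma concerns a single precision $r$. Think of $z$ as a line and of $(\theta,y)$ as a random point on it.

**Lemma 2.** *Let $z=(u,v)\in[-M,M]^2$ and $\theta\in[0,1)$, where $u,v,\theta$ are multiples of $2^{-r}$. Put $y=[u\theta+v]_r$. Let $\sigma$ be a string of length at most $r$, and suppose that*
$$K(\theta\mid z,\sigma)\ge r-2\log(r+2).$$
*Then there is an integer $t\in[0,r]$ such that*
$$K(\theta,y\mid\sigma)\gtrsim K([z]_t\mid\sigma)+2r-t.$$

*Proof.* Every complexity in this proof is conditional on $\sigma$, which we omit from the notation.

Let $S$ be the set of all $z'=(u',v')\in[-M,M]^2\cap(2^{-r}\mathbb Z)^2$ such that
$$[u'\theta+v']_r=y\qquad\text{and}\qquad K(z')\le K(z).$$
The set $S$ contains $z$, and it can be enumerated from $\sigma,\theta,y$ and the integers $r$ and $K(z)$. With the chain rule and the hypothesis on $\theta$, this gives
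$$K(z)+r\ \lesssim\ K(z,\theta)\ \lesssim\ K(\theta,y)+\log|S|.\tag{1}$$

By counting, choose $z'=(u',v')\in S$ with $K(z'\mid z,\theta)\ge\log|S|$. Let $t$ be the largest integer in $[0,r]$ with $|u-u'|\le 2M\cdot2^{-t}$; note that $t=0$ qualifies. Since $z$ and $z'$ both lie in $S$,
$$|(u-u')\theta+(v-v')|<2^{-r}.\tag{$*$}$$

*The pair $z,z'$ leaves only $O(2^t)$ possibilities for $\theta$.* This is trivial if $t=r$. If $t<r$, then $|u-u'|>2^{-t}$, so $(*)$ confines $\theta$ to an interval of length at most $2^{t+1-r}$. Therefore
$$r+\log|S|\ \lesssim\ K(\theta\mid z)+K(z'\mid z,\theta)\ \approx\ K(\theta,z'\mid z)\ \lesssim\ K(z'\mid z)+t.\tag{2}$$

*The line $z'$ leaves only $O(1)$ possibilities for $[z]_t$.* Indeed, $|u-u'|\le2M\cdot2^{-t}$, and then $(*)$ gives $|v-v'|\le(2M+1)2^{-t}$. Since $z$ computes $[z]_t$, we get
$$K([z]_t)+K(z'\mid z)\ \lesssim\ K([z]_t)+K(z'\mid[z]_t)\ \approx\ K([z]_t,z')\ \lesssim\ K(z')\ \le\ K(z).\tag{3}$$

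Add (1), (2) and (3). The terms $K(z)$, $\log|S|$ and $K(z'\mid z)$ cancel, leaving
$$2r+K([z]_t)\lesssim K(\theta,y)+t.\qquad\blacksquare$$

## 4. Random points are the most complex

For an infinite binary sequence $X=X_1X_2\ldots$, let $x=0.X\in[0,1]$ and $x_r=0.X_1\ldots X_r$. Define
$$\kappa_r(X)=K\big(x_r,\,[ax_r+b]_r\big).$$
This depends only on the first $r$ bits of $X$. The grid point $(x_r,[ax_r+b]_r)$ is within $O(2^{-r})$ of $p=(x,ax+b)$. Hence $\kappa_r(X)\approx K([p]_r)$, and
$$\dim(x,ax+b)=\liminf_{r\to\infty}\frac{\kappa_r(X)}r.\tag{4}$$

Let $\sigma$ be a string of length $k\ge0$, and let $q=0.\sigma$. The substitution $x=q+2^{-k}\theta$ turns $ax+b$ into $(2^{-k}a)\theta+(aq+b)$. So the segment of our line over $[q,q+2^{-k}]$ is described by $\sigma$ and the pair
$$z_\sigma=(2^{-k}a,\ aq+b)\in[-M,M]^2.$$
For $r\ge k$, put
$$F_r(\sigma)=\min_{0\le t\le r}\Big\{K(\sigma,[z_\sigma]_t)+(r-k)+(r-t)\Big\}.$$
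This is the cost of an obvious way to describe a point on the segment: give the segment to precision $t$, then the missing bits of each coordinate. The next lemma says that a random point has no better description.

**Lemma 3.** *Let $\sigma$ be a string of length $k\ge0$.*

*(a) If $X$ agrees with $\sigma$ in all positions before $k$, then $\kappa_r(X)\lesssim F_r(\sigma)$ for all $r\ge k$.*

*(b) There is a sequence $R_\sigma$ extending $\sigma$ such that $\kappa_r(R_\sigma)\gtrsim F_r(\sigma)$ for all $r\ge k$.*

*Proof.* (a) We have $x_r=q+2^{-k}\theta$ with $|\theta|\le2$. So $\sigma$ leaves $O(2^{r-k})$ possibilities for $x_r$. For any $t\le r$, the data $\sigma$, $x_r$ and $[z_\sigma]_t$ determine $ax_r+b$ to within $3\cdot2^{-t}$. This leaves $O(2^{r-t})$ possibilities for $[ax_r+b]_r$, and (a) follows.

(b) Choose an infinite sequence $\Theta$ by tossing a fair coin, and put $\theta_r=0.\Theta_1\ldots\Theta_r$. By counting, the inequality
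$$K(\theta_r\mid[z_\sigma]_r,\sigma)\ge r-2\log(r+2)$$
fails with probability at most $(r+2)^{-2}$. Since $\sum_{r\ge0}(r+2)^{-2}<1$, we can fix $\Theta$ so that it holds for every $r$. Let $R_\sigma$ be the concatenation $\sigma\Theta$.

Given $r\ge k$, apply Lemma 2 to $z=[z_\sigma]_r$ and $\theta=\theta_r$, obtaining $y$ and $t$. Note that $[z]_t=[z_\sigma]_t$, and that $y$ is within $O(2^{-r})$ of $a\cdot(0.R_\sigma)+b$.

The grid point defining $\kappa_r(R_\sigma)$ thus determines $\sigma$ and the first $r-k$ bits of $\theta_r$, and it leaves $O(1)$ possibilities for $y$. Supplying the other $k$ bits of $\theta_r$, we obtain
$$\kappa_r(R_\sigma)+k\ \gtrsim\ K(\sigma,\theta_r,y)\ \approx\ K(\sigma)+K(\theta_r,y\mid\sigma)\ \gtrsim\ K(\sigma,[z_\sigma]_t)+2r-t.$$
The last expression is at least $F_r(\sigma)+k$. $\blacksquare$

## 5. Proof of Theorem 1

**The value $1+d$.** Let $\lambda$ be the empty string, so that $z_\lambda=(a,b)$. By Lemma 3,
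$$\kappa_r(R_\lambda)\approx F_r(\lambda)=\min_{0\le t\le r}\big\{K([(a,b)]_t)+2r-t\big\}+O(1).$$
The choices $t=0$ and $t=r$ show that
$$\liminf_{r\to\infty}F_r(\lambda)/r\le\min\{2,\,1+\dim(a,b)\}=1+d.$$
Conversely, for each $\varepsilon>0$ there is a constant $c_\varepsilon$ with $K([(a,b)]_t)\ge(d-\varepsilon)t-c_\varepsilon$ for all $t$. Since $d\le1$, it follows that $F_r(\lambda)\ge(1+d-\varepsilon)r-c_\varepsilon-O(1)$. Hence
$$\liminf_{r\to\infty}\kappa_r(R_\lambda)/r=1+d.\tag{5}$$
By (4), this settles the case $\alpha=1+d$.

**Rational abscissas.** Fix a rational $q\in[0,1]$. To describe $(q,aq+b)$ at precision $r$, it suffices to give either $[aq+b]_r$ or $[(a,b)]_r$, together with $o(r)$ further bits. Hence
$$\dim(q,aq+b)\le\min\{1,\dim(a,b)\}=d.\tag{6}$$

**The leftmost point.** Let $d\le\alpha<1+d$. By (5), there is a constant $c\ge0$ such that the set
$$P=\{X\in\{0,1\}^{\mathbb N}:\ \kappa_r(X)\ge\alpha r-c\ \text{ for all }r\}$$
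contains $R_\lambda$. Each of these conditions depends on finitely many bits, so $P$ is closed. It therefore has a lexicographically least element $X$. Put $x=0.X$.

By (4), $\dim(x,ax+b)\ge\alpha$. It remains to prove the reverse inequality.

If $X$ has only finitely many ones, then $x$ is a dyadic rational, and (6) gives $\dim(x,ax+b)\le d\le\alpha$.

Otherwise, let $k$ be any position with $X_k=1$, and put $\sigma=X_1\ldots X_{k-1}0$. The sequence $R_\sigma$ precedes $X$, so it is not in $P$. Thus
$$\kappa_r(R_\sigma)<\alpha r-c\quad\text{for some }r.$$
This $r$ is at least $k$, because $R_\sigma$ shares its first $k-1$ bits with $X\in P$. The two parts of Lemma 3 now give
$$\kappa_r(X)\ \lesssim\ F_r(\sigma)\ \lesssim\ \kappa_r(R_\sigma)\ <\ \alpha r.\tag{7}$$
The implied constants do not depend on $k$, and $k$ can be arbitrarily large. So $\kappa_r(X)\le\alpha r+O(\log r)$ for infinitely many $r$. By (4), $\dim(x,ax+b)\le\alpha$. $\blacksquare$

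## 6. What else the proof gives

Let $\beta$ be the supremum of $\dim(q,aq+b)$ over all dyadic rationals $q\in[0,1]$. By (6), $\beta\le d$.

**Theorem 4.** *The spectrum of $L_{a,b}$ contains $[\beta,1+d]$. Moreover, if $\beta<\alpha<1+d$, then some point $p\in L_{a,b}$ satisfies*
$$K([p]_r)\ge\alpha r-O(\log r)\quad\text{for all large }r,$$
$$K([p]_r)\le\alpha r+O(\log r)\quad\text{for infinitely many }r.$$

*Proof.* In Section 5, the assumption $\alpha\ge d$ was used only when $X$ has finitely many ones, and there $\alpha\ge\beta$ suffices. If $\alpha>\beta$, that case cannot occur. The two estimates then follow from $X\in P$ and (7). $\blacksquare$

Stull [S2] asked whether the spectrum of a line can contain an interval of length greater than $1$. Koul and Nandakumar [KN] construct polynomials whose spectra have width greater than $1$. Theorem 4 gives lines with the largest possible spectrum.

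**Corollary 5.** *If $\dim(a)=1$, then $\operatorname{sp}(L_{a,b})=[0,2]$ for a comeager set of intercepts $b$.*

*Proof.* For $n\ge1$, let $G_n$ be the set of reals $v$ such that $K([v]_r)<r/n$ for some $r\ge n$. For each dyadic rational $w$, the set $G_n$ contains $[w,w+2^{-r})$ when $r$ is large. So $G_n$ has dense interior, and $G=\bigcap_nG_n$ is a comeager set of reals of dimension $0$.

There are only countably many dyadic rationals $q$. Hence, for a comeager set of $b$, we have $aq+b\in G$ for all of them, and so $\beta=0$. Also $d=1$, since $\dim(a,b)\ge\dim(a)=1$. Theorem 4 gives $[0,2]\subseteq\operatorname{sp}(L_{a,b})$, and no point of the plane has dimension greater than $2$. $\blacksquare$
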